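\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\vV}{\mathscr{V}}
\newcommand{\hH}{\mathscr{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\es}{\mathbb{E}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\down}{{\downarrow}}
\newcommand{\Msw}{M_{\mathrm{sw}}}
\newcommand{\Mswsw}{M_{\mathrm{swsw}}}

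\title{Varsovian mantles from iterability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assume that $\Mswsw^\#$ exists and is fully iterable, and let $M=\Mswsw$.
Sargsyan, Schindler and Schlutzenberg construct a self-iterable strategy
mouse $\vV_2\subseteq M$ with two Woodin cardinals, and identify its universe
as the least ground, the mantle and the eventual generic $\HOD$ of $M$.
We give a short proof of the identification, taking the construction and one
self-iterability result from their paper. We do not simplify those inputs, so
this is not a new proof of their whole theorem.
Our tool is a general criterion: a ground which embeds into an inner model of
an iterable premouse is contained in $\HOD$. For $\Msw$ and a class of similar
mice, the criterion computes the mantle outright, with no direct limit system
and no strategy mouse.
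\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{ground} of a model of $\ZFC$ is an inner model of $\ZFC$ over which it
is a set-generic extension. The \emph{mantle} is the intersection of the
grounds \cite{fhr}. A mouse with a Woodin cardinal typically has many grounds.
For suitable tame mice without strong cardinals, Fuchs and Schindler \cite{fs}
showed that the mantle is not itself a ground. Sargsyan and Schindler
\cite{vm1} showed that it is one in $\Msw$, the minimal proper class mouse
with a strong cardinal above a Woodin cardinal.

Let $\psi$ say that there are $\delta_0<\kappa_0<\delta_1<\kappa_1$ with each
$\delta_i$ Woodin and each $\kappa_i$ strong, and let $\Mswsw$ be the minimal
proper class mouse satisfying $\psi$. The main theorem of \cite{vm2} has two
parts.
\begin{enumerate}[label=(\Alph*)]
\item $\Mswsw$ has an inner model $\vV_2$ which is a strategy mouse with two
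Woodin cardinals, is iterable in $V$ and in $\Mswsw$, and is closed under its
own strategy.
\item The universe of $\vV_2$ is the least ground of $\Mswsw$, the mantle of
each of its set-generic extensions, and the $\HOD$ of each sufficiently large
collapse extension. Moreover, $\vV_2$ is definable without parameters in all
these models.
\end{enumerate}
Schlutzenberg \cite{vmom} has extended this to infinitely many Woodin and
strong cardinals. Both papers depend on a variant of $\star$-translation,
whose details are deferred to \cite{star}. The February 2026 draft of
\cite{star} announces that variant but does not yet include it.

\medskip\noindent\textbf{Scope.}
We have not found a simpler proof of (A), so we fall short of a simpler proof
of the full theorem. We prove the following.
\begin{enumerate}
\item A criterion for a ground to be the mantle (Theorem \ref{tm:main} and
Corollary \ref{cor:mantle}).
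\item For $\Msw$, and for any mouse which is similarly small above a cutpoint,
the mantle is a ground and is the $\HOD$ of the Levy collapse of the strong
cardinal (Theorem \ref{tm:Msw}). This uses nothing from \cite{vm1} or
\cite{vm2}.
\item All of (B), from the part of the work on (A) listed in Fact
\ref{fact:input} (Theorem \ref{tm:Mswsw}). This result is quoted from
\cite{vm2} as far as that list goes, and inherits the dependence on
\cite{star}.
\end{enumerate}
The third item replaces \cite[\S5.8]{vm2}. The argument there forces generic
expansions of all candidates for $\vV_2$, runs a mutual genericity iteration
on them, and compares the results modulo a generic. Here we use only ordinary
comparison of premice. We also need neither the strategy for $\vV_2$ itself
nor the directedness of the grounds.

The idea is as follows. An iterable premouse has an ordinal definable iterate
(Lemma \ref{lem:od}). An elementary embedding on a ground can be read off from
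the image of one stationary partition (Lemma \ref{lem:split}). So if a ground
embeds into an inner model of an iterable premouse, then a further iteration
makes both the target and the embedding ordinal definable, and we can pull
back.

Several ingredients are due to others. Lemma \ref{lem:split} is Solovay's
argument. In the context of grounds it appears in Hamkins, Kirmayer and
Perlmutter \cite[Theorems 12, 14]{hkp}, who show that $V=\HOD$ if $V$ embeds
into a subclass of $\HOD$. It also underlies Usuba's theorem on extendible
cardinals \cite{usuba}. The last step of Theorem \ref{tm:Mswsw} is Goldberg's
argument for the uniqueness of elementary embeddings \cite{goldberg}.
Comparing all candidates at once is taken from \cite[\S5.8]{vm2}, and the tree
translation in Lemma \ref{lem:K} is modelled on one used there. Full
iterability of the premouse $K$ of \S\ref{sec:Mswsw} has analogues in
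\cite{vm1} and \cite{vmom}, and we claim no novelty for it. We have not seen
the criterion, or its application in \S\ref{sec:Msw}, elsewhere.

The paper is organized as follows. In \S\ref{sec:grounds} we discuss
embeddings of grounds, and in \S\ref{sec:od} we prove the criterion. It is
applied to $\Msw$ in \S\ref{sec:Msw} and to $\Mswsw$ in \S\ref{sec:Mswsw}.

\subsection{Notation and background}

Classes, including class embeddings, are definable from parameters in the
universe in which we are working. Premice are Jensen-indexed and have no
superstrong extenders. We write $P||\alpha$ for the initial segment of $P$ of
height $\alpha$, $P|\alpha$ for its passive reduct, and $F^P$ for the active
extender of $P$. An ordinal $\eta$ is a \emph{strong cutpoint} of $P$ iff no
$E$ on the sequence of $P$ has $\crit(E)\leq\eta<\lh(E)$. For transitive $X$,
an \emph{$X$-premouse} is built over $X$ and has a constant for $X$. A
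premouse is \emph{iterable in $W$} iff some class of $W$ is a winning strategy
for the normal trees on it in $W$, of all set lengths.

For $W\vDash\ZFC$, let $\hH^W_\lambda=\HOD^{W[G]}$, where
$G\subseteq\Coll(\omega,\lambda)$ is $W$-generic.

\begin{fact}[See \cite{fhr}, \cite{jech}]\label{fact:forcing}\
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every ground is definable from a parameter.
\item $\hH^W_\lambda$ is independent of $G$, is contained in $\HOD^W$, and
decreases as $\lambda$ increases. If $g$ is $W$-generic for a poset of size
$\leq\lambda$, then $\hH^{W[g]}_\lambda=\hH^W_\lambda$.
\item If every set is ordinal definable from one fixed set of ordinals, then
$\HOD$ is a ground. An inner model of $\ZFC$ lying between a ground $W$ and
$V$ is a generic extension of $W$.
\end{enumerate}
\end{fact}

Let $\langle P_p\rangle_{p\in J}$ be a non-empty set of passive $X$-premice
satisfying $\ZFC^-$, each with a given strategy. Their \emph{comparison} stops
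once one current model is an initial segment of all the others. Until then, we
take the least index at which two current models disagree, use the extender
with that index in each tree which has one, and pad the other trees.

\begin{fact}\label{fact:comp}
The comparison stops. Moreover, for some $p\in J$, the main branch of the tree
on $P_p$ does not drop, and its last model is an initial segment of all the
other last models.
\end{fact}

The proof for two premice \cite[Theorem 3.11]{outline} applies unchanged. If
either assertion failed, it would give one extender used on a branch of every
tree. All trees would use it at the same stage, so there would have been no
disagreement at that stage.

\section{Embeddings of grounds}\label{sec:grounds}

In this section $W$ is a ground of $V$, via a poset $\PP$.

\begin{lem}\label{lem:fixed}
Let $\pi:W\to W'$ be elementary, where $W'$ is an inner model. There are
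arbitrarily large successor cardinals $\mu$ such that $\pi(\mu)=\mu$ and $\mu$
is a successor cardinal in every inner model containing $W'$. Given two such
embeddings, we can take $\mu$ to work for both.
\end{lem}
\begin{proof}
Let $C$ be the club class of cardinals $\nu>|\PP|$ closed under the given
embeddings. If $\chi$ is a limit point of $C$ of cofinality $>|\PP|$, then
$C\cap\chi$ contains a club belonging to $W$. So there are arbitrarily large
$\nu\in C$ with $\cof^W(\nu)=\omega$, and each of these is fixed by $\pi$.
For such $\nu$, let $\mu=\nu^+=\nu^{+W}$. Then
$\mu\leq\pi(\mu)=\nu^{+W'}\leq\mu$.
\end{proof}

\begin{dfn}
Let $\mu<\gamma$ be regular. A \emph{$(\mu,\gamma)$-splitting} is a partition
$\langle S_\alpha\rangle_{\alpha<\gamma}$ of
$\{\beta<\gamma\mid\cof(\beta)=\mu\}$ into stationary sets.
\end{dfn}

If $\mu>|\PP|$, then $W$ contains a $(\mu,\gamma)$-splitting by Solovay's
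theorem, and it remains one in $V$.

\begin{lem}\label{lem:split}
Let $\mu>|\PP|$ and let $\vec S\in W$ be a $(\mu,\gamma)$-splitting. Let
$\sigma:V^W_{\gamma+\omega}\to R$ be elementary, with $R$ transitive and
$\sigma(\mu)=\sup\sigma[\mu]$. Write $\vec T=\sigma(\vec S)$ and
$\rho=\sup\sigma[\gamma]$. Then $\sigma[\gamma]$ is the set of all
$\xi<\sigma(\gamma)$ such that
\[ \{\beta\in T_\xi\cap\rho\mid\cof(\beta)=\mu\}\text{ is stationary in }\rho. \]
In particular, $\sigma\rest\gamma$ is ordinal definable from $\vec T$.
\end{lem}
\begin{proof}
For limit $\beta<\gamma$, let $c(\beta)=\sup\sigma[\beta]$. Then $c$ is
increasing and continuous, it preserves cofinalities, and its range $C$ is
club in $\rho$. If $\cof(\beta)=\mu$, then $W$ has an increasing cofinal map
$\mu\to\beta$. Since $\sigma$ is continuous at $\mu$, this gives
$c(\beta)=\sigma(\beta)$.

So the points of $C$ of cofinality $\mu$ are exactly the ordinals
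$\sigma(\beta)$ with $\beta\in\bigcup_\alpha S_\alpha$. If $\beta\in S_\alpha$,
then $\sigma(\beta)$ lies in $T_{\sigma(\alpha)}$ and in no other $T_\xi$.
Hence, if $\xi=\sigma(\alpha)$, the displayed set meets $C$ in the stationary
set $c[S_\alpha]$. For any other $\xi$ it is disjoint from $C$.
\end{proof}

\section{Ordinal definable iterates}\label{sec:od}

\begin{lem}\label{lem:od}
Let $X$ be an $\OD$ transitive set. Let $P$ be an iterable, passive, set-sized
$X$-premouse satisfying $\ZFC^-$. Then there is a normal tree on $P$ whose main
branch does not drop and whose last model is $\OD$.
\end{lem}
\begin{proof}
Fix a formula which defines $P$ and a strategy for it from a parameter
$p_0\in V_\alpha$. Let $I$ be the set of all $p\in V_\alpha$ from which this
formula defines a passive $X$-premouse $P_p\vDash\ZFC^-$ together with a
strategy for it. The set $I$ and the assignment of premice and strategies are
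ordinal definable.

For non-empty $J\subseteq I$, compare the $P_p$ for $p\in J$. Let $R_J$ be the
last model which is an initial segment of all the others. Let $J'$ be the set
of $p\in J$ whose main branch does not drop and ends in $R_J$. Then
$J'\neq\emptyset$ by Fact \ref{fact:comp}, and $J'$ and $R_J$ are ordinal
definable from $J$, uniformly.

Put $I_0=I$ and $I_{\xi+1}=I_\xi\setminus I_\xi'$, and take intersections at
limits. Each $I_\xi$ is $\OD$, and the sequence decreases strictly until it
becomes empty. So $p_0\in I'_\xi$ for some $\xi$, and $R_{I_\xi}$ is the
required iterate.
\end{proof}

\begin{tm}\label{tm:main}
Let $W$ be a ground of $V$. Suppose there are
\begin{enumerate}[label=--]
\item an $\OD$ transitive set $X$,
\item an iterable proper class $X$-premouse $K\vDash\ZFC$,
\item an inner model $W'\subseteq K$, each element of which is definable over
$K$ from ordinals, and
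\item an elementary embedding $\pi:W\to W'$.
\end{enumerate}
Then $W\subseteq\HOD$.
\end{tm}
\begin{proof}
It is enough to show that each set of ordinals $A\in W$ is $\OD$. Take $\mu$
as in Lemma \ref{lem:fixed}, above the size of the forcing. Take a regular
$\gamma>\max(\mu,\sup A)$ and a $(\mu,\gamma)$-splitting $\vec S\in W$. By
reflection, there is a successor cardinal $\Theta$ of $K$ such that
$\pi(V^W_{\gamma+\omega})\in K|\Theta$, and $\pi(A)$ and $\pi(\vec S)$ are
definable over $K|\Theta$ from ordinals.

The strategy for $K$ induces one for $K|\Theta$. So Lemma \ref{lem:od} gives an
iteration map $i:K|\Theta\to R$ with $R$ ordinal definable. Let
\[ \sigma=i\circ\pi\rest V^W_{\gamma+\omega}. \]
Since $\mu$ is a successor cardinal of $K$, and only short extenders are used,
$i$ is continuous at $\mu$. Since $\pi(\mu)=\mu$, so is $\sigma$.

Now $\sigma(A)$ and $\sigma(\vec S)$ are definable over $R$ from ordinals, and
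hence are $\OD$. By Lemma \ref{lem:split}, $\sigma\rest\gamma$ is $\OD$.
Therefore so is $A=\{\alpha<\gamma\mid\sigma(\alpha)\in\sigma(A)\}$.
\end{proof}

\begin{cor}\label{cor:mantle}
Let $W$ be a ground of $V$ via $\PP$. Suppose that for arbitrarily large
$\lambda$, the hypotheses of Theorem \ref{tm:main} hold of $W$ in the
$\Coll(\omega,\lambda)$-extensions of $V$. Then:
\begin{enumerate}
\item $\hH^W_\lambda=W$ for all $\lambda$, and $\hH^V_\lambda=W$ for all
$\lambda\geq|\PP|$. In particular, $W\vDash V=\HOD$.
\item $W$ is the least ground, and hence the mantle, of each of its
set-generic extensions. In particular, $W$ has no proper ground.
\end{enumerate}
\end{cor}
\begin{proof}
For arbitrarily large $\lambda$ we have
$W\subseteq\hH^V_\lambda=\hH^W_\lambda\subseteq W$, so part 1 follows from Fact
\ref{fact:forcing}(b). If $W_1$ is a ground of $W[g]$, then for large $\lambda$,
\[ W=\hH^W_\lambda=\hH^{W[g]}_\lambda=\hH^{W_1}_\lambda\subseteq W_1.\qedhere \]
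\end{proof}

\section{The model $\Msw$}\label{sec:Msw}

We use two more standard facts.

\begin{fact}[{\cite[Theorem 1.1]{defE}}]\label{fact:defE}
If $M$ is an iterable premouse satisfying $\ZFC$, then $\es^M$ is definable
over the universe of $M$ from $M|\omega_1^M$.
\end{fact}

\begin{fact}[Zipper Lemma; \cite{ms}, {\cite[Theorem 6.10]{outline}}]\label{fact:zip}
Suppose a normal tree $\Tt$ of limit length has two distinct cofinal branches,
each dropping only finitely often. Then arbitrarily large ordinals below
$\delta(\Tt)$ are strong in the common part $M(\Tt)$.\footnote{This is the case
$A=\emptyset$ of the usual statement, in which the wellfoundedness of the
branch models plays no role.}
\end{fact}

\begin{tm}\label{tm:Msw}
Let $M\vDash\ZFC$ be a proper class premouse which, in every set-generic
extension of $V$, is iterable for finite stacks of normal trees. Let $\xi$ be a
strong cutpoint of $M$, and let $\kappa>\xi$ be strong in $M$, as witnessed by
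$\es^M$. Assume:
\begin{equation}\tag{$*$}
\text{for no active $R\trianglelefteq M$ does $R|\crit(F^R)$ have a strong
cardinal ${>\xi}$.}
\end{equation}
Let $W=\HOD^{M[G_0]}$, where $G_0\subseteq\Coll(\omega,{<\kappa})$ is
$M$-generic. Then $W$ is the least ground of $M$ and the mantle of every
set-generic extension of $M$, and $W=\hH^M_\lambda$ for all $\lambda\geq\kappa$.
\end{tm}

This applies to $\Msw$, with $\xi$ its Woodin cardinal, whenever $\Msw^\#$ is
fully iterable. Condition $(*)$ is then just minimality, and iterability for
stacks in generic extensions holds by \cite{stacks}. Apart from iterability,
the theorem assumes nothing about $M$ below $\xi$.

\begin{proof}
By Facts \ref{fact:defE} and \ref{fact:forcing}(a), every set in $M[G_0]$ is
ordinal definable there from one set of ordinals. Also $W\subseteq M$, by
homogeneity. So $W$ is a ground of $M$ by Fact \ref{fact:forcing}(c). For
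$\lambda\geq\kappa$ we have
$\hH^M_\lambda=\hH^{M[G_0]}_\lambda\subseteq W$. It remains to fix
$\lambda\geq\kappa$ and an $M$-generic $G\subseteq\Coll(\omega,\lambda)$, and
to verify the hypotheses of Theorem \ref{tm:main} in $M[G]$.

By reflection, choose a limit cardinal $\eta>\lambda$ such that
$X=V_\eta^{M[G]}$ is the universe of $(M|\eta)[G]$, and $M|\eta$ is definable
from parameters over $X$. Note that $X$ is $\OD$ in $M[G]$. Let $E$ be the first
extender on $\es^M$ with critical point $\kappa$ and index ${>\eta}$, and let
$j:M\to N=\Ult(M,E)$ be the ultrapower map. Then $N$ satisfies $(*)$ and
$N|\eta=M|\eta$.

\begin{clm}
$\eta$ is a strong cutpoint of $N$, and $\eta<j(\kappa)$.
\end{clm}
\begin{proof}
We use the following observation. Let $F$ be on the sequence of a proper class
premouse $P$, and let $\nu$ be a limit cardinal of $P$ with
$\crit(F)<\nu<\lh(F)$. Then $\crit(F)$ is strong in $P|\nu$, because the
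restrictions $F\rest\alpha$ for $\alpha<\nu$ belong to $P|\nu$.

Suppose $F$ is on $\es^N$ and $\mu=\crit(F)\leq\eta<\lh(F)$. Then $\mu>\xi$,
since $\xi$ is a strong cutpoint. Each of the three remaining cases contradicts
$(*)$.
\begin{enumerate}[label=--]
\item If $\mu<\kappa$, then $\mu$ is strong in $M|\kappa$, and $\kappa=\crit(E)$.
\item If $\mu>\kappa$, then $\kappa$ is strong in $M|\mu=N|\mu$, and
$\mu=\crit(F)$.
\item If $\mu=\kappa$, then $\lh(F)>\lh(E)$ by coherence and the choice of $E$.
So $\kappa$ is strong in $N|j(\kappa)$, and by elementarity $M|\kappa$ has a
strong cardinal ${>\xi}$.
\end{enumerate}
Finally, $j(\kappa)$ is the largest cardinal of $M|\lh(E)$, so
$\eta\leq j(\kappa)$. Equality is impossible, as $j(\kappa)$ is the critical
point of an extender on $\es^N$.
\end{proof}

By the claim and the choice of $\eta$, the usual translation of fine structure
to small generic extensions \cite[\S1]{sile} reorganizes $N[G]$ as an
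$X$-premouse $K$. Its extenders are the lifts of those of $N$ with index
${>\eta}$, and trees on $K$ correspond to trees on $N$ above $\eta$.

\begin{clm}
$K$ is iterable in $M[G]$.
\end{clm}
\begin{proof}
Call a cofinal branch \emph{good} iff it drops only finitely often. Let $\Tt$
be a normal tree on $N$ above $\eta$, of limit length. Then $\Tt$ has at most
one good branch, in any outer model. For otherwise Fact \ref{fact:zip} gives
some $\kappa'>\xi$ which is strong in $M(\Tt)$. Along a good branch, $\Tt$ uses
an extender $F$ with $\crit(F)>\kappa'$. Then $\kappa'$ is strong in
$M(\Tt)|\crit(F)$, which contradicts $(*)$ for the model from which $F$ is taken.

Let $\Sigma\in V[G]$ be a strategy for $N$, and let $\Tt\in M[G]$ as above be
according to $\Sigma$. Then $b=\Sigma(\Tt)$ is good. Let $h$ be
$V[G]$-generic for the collapse of $\lh(\Tt)$ to $\omega$. By $\Sigma^1_1$
absoluteness $M[G][h]$ has a good branch, and by uniqueness it is $b$. As $h$
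was arbitrary, $b\in M[G]$. So the rule ``choose the good branch'' defines the
restriction of $\Sigma$ to $M[G]$ inside $M[G]$.
\end{proof}

Let $\pi=j\rest W$. Its target $W'$ is the $\HOD$ of the
$\Coll(\omega,{<j(\kappa)})$-extensions of $N$. Since $\lambda<j(\kappa)$, this
is also the $\HOD$ of the $\Coll(\omega,{<j(\kappa)})$-extensions of $N[G]$. So
each element of $W'$ is definable over $K$ from ordinals, and Corollary
\ref{cor:mantle} applies. This gives $W\subseteq\hH^M_\lambda$ for all
$\lambda$, and the other conclusions.
\end{proof}

\section{The model $\Mswsw$}\label{sec:Mswsw}

Assume that $\Mswsw^\#$ exists and is fully iterable, and let $M=\Mswsw$. The
proof of Theorem \ref{tm:Msw} does not apply to $M$. If $\crit(E)=\kappa_1$,
then in $\Ult(M,E)$ the extenders with critical point $\kappa_0$ overlap
$\eta$. If $\crit(E)=\kappa_0$, then $\Ult(M,E)$ has Woodin cardinals above
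$\eta$. We therefore take the iterable premouse from \cite{vm2}.

\subsection{What is assumed}

For $P$ elementarily equivalent to $M$, let $\vV_1^P$ and $\vV_2^P$ be the first
and second Varsovian models of $P$. The second is defined over the first, and
we also write $\vV_2^{\vV}$ for the result of this definition over an iterate
$\vV$ of $\vV_1=\vV_1^M$. Let $\vV_2=\vV_2^M$, and let $U_2$ be its universe.

\begin{fact}[{\cite[\S\S4.9, 4.10, 5.1--5.3, 5.7]{vm2}}]\label{fact:input}\
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\vV_1$ and $\vV_2$ are lightface classes of $M$, each constructed from
its extender sequence. $M$ is a generic extension of $\vV_1$ by a
$\kappa_0^{+M}$-cc forcing, and of $U_2$ by a forcing of size $\kappa_1^{+M}$.
The structure $\vV_2$ is definable over $U_2$ from a parameter.

\item $\vV_2$ has a lightface class $\N$ which is a non-dropping iterate of
$\vV_1$, and defines an elementary embedding $\vV_2\to\vV_2^{\N}$.

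\item Let $\vV$ be a non-dropping iterate of $\vV_1$, with least Woodin cardinal
$\delta_0$. Then $\vV$ has a lightface class $P=\vV\down0$ which is a premouse
elementarily equivalent to $M$, with $V^P_{\delta_0}=V^{\vV}_{\delta_0}$. Let
$\gamma=\kappa_0^{+P}$. Then $\vV|\gamma=P|\gamma$, and $\vV||\gamma$ has first
projectum $\delta_0$ and is active with a long extender $e$. This $e$ is a
cofinal embedding $\vV|\delta_0\to\vV_1^P|\gamma$ whose bounded restrictions
lie in $P|\gamma$, and $\Ult(\vV,e)=\vV_1^P$.

\item Let $P$ be elementarily equivalent to $M$, and suppose $\vV_1^P$ is a
non-dropping iterate of $\vV_1$. Then the strategy for $\vV_1^P$ induces,
definably, a strategy for the normal trees on $P$ whose extenders have index
${>\kappa_0^P}$.

\item In each set-generic extension of $U_2$, the strategy for $\N$, and the
induced strategies for its iterates, are definable from a parameter. The trees
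here may use long extenders.
\end{enumerate}
\end{fact}

Part (e) is the deep input, and it is where $\star$-translation enters.

\subsection{Iterability of $K$}

Let $K=\N\down0$. By (c), $\vV_2$ defines an elementary embedding
$\N\to\vV_1^K$, which restricts to one from $\vV_2^{\N}$ to $\vV_2^K$. Composing
with the map in (b), we obtain an elementary embedding
\[ \pi:\vV_2\to\vV_2^K \]
which is a class of $U_2$.

\begin{lem}\label{lem:K}
$K$ is iterable in every set-generic extension of $U_2$.
\end{lem}
\begin{proof}
We convert normal trees on $K$ into trees on $\N$ and apply (e). No extender of
$K$ overlaps its least Woodin cardinal or its least strong cardinal. So a
normal tree on $K$ falls into three consecutive parts, each a tree on the last
model of the part before. The first is based on $K|\delta_0^K$, the second lies
between the images of $\delta_0^K$ and $\kappa_0^K$, and the third uses
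extenders with index above the image of $\kappa_0^K$. A later part is reached
only along a branch which does not drop.

Play the first part on $\N$. At a non-dropping node, with model $\vV$ on the
$\N$ side, the model on the $K$ side embeds naturally into $K_1=\vV\down0$. It
is therefore wellfounded. By copying, it suffices to iterate $K_1$ above its
least Woodin cardinal $\delta_0$.

Let $\gamma$ and $e$ be as in (c) for $\vV$. Play the second part on $\vV$.
Where it does not drop on $K_1$, it acts on $\vV||\gamma$ by $0$-ultrapowers,
since $\vV||\gamma$ has first projectum $\delta_0$. Elsewhere the two trees have
the same models. Consider a non-dropping node, with map $i:K_1\to K_2$. As
$\crit(i)>\delta_0$, the corresponding model on the $\vV$ side has active
extender
\[ F=\bigcup_{\alpha<\delta_0}i(e\rest\alpha)=i\circ e. \]
We may use $F$ next, so the model
\[ \vV'=\Ult(\vV,F)=\Ult(\vV_1^{K_1},i\rest\gamma) \]
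is wellfounded, and is a non-dropping iterate of $\N$.

We claim that the factor map $\vV'\to\vV_1^{K_2}$ is onto. It is enough to
check this for ordinals. Each ordinal of $K_2$ has the form $i(f)(a)$, where
$f:[\kappa_0^{K_1}]^n\to\OR$ is in $K_1$. By the chain condition in (a), the
range of $f$ is contained in the range of some $h:\beta\to\OR$ with
$h\in\vV_1^{K_1}$ and $\beta<\gamma$. So $i(f)(a)=i(h)(\zeta)$ for some
$\zeta<i(\beta)$, and this ordinal is in the range of the factor map.

Thus $K_2$ is wellfounded and $\vV_1^{K_2}=\vV'$. The third part is now handled
by (d). If the second part is empty, the same argument applies with $i$ the
identity.
\end{proof}

Call a proper class premouse \emph{minimal} iff it satisfies $\ZFC+\psi$ and has
no active segment $R$ with $R|\crit(F^R)\vDash\psi$. So $K$ is minimal.

\begin{lem}\label{lem:common}
In $U_2$, any two iterable minimal premice $K_0,K_1$ have a common
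non-dropping iterate, via set-sized trees.
\end{lem}
\begin{proof}
Compare them. Let $\theta$ be a Silver indiscernible of $M$ above the ranks of
the parameters defining the premice and their strategies. In $U_2$, $\theta$ is
inaccessible and $V_\theta\prec V$. Suppose the comparison does not stop before
stage $\theta$. Then the indices used before $\theta$ are cofinal in $\theta$.

Suppose one side uses cofinally many extenders below $\theta$. Then a tail of
its branch $[0,\theta]$ sends some ordinal ${<\theta}$ to $\theta$. If the branch
drops, this holds because its later models have size ${<\theta}$. If it does not
drop, it holds because by minimality each critical point is at most the current
image of $\kappa_1$. By the usual termination argument, this cannot happen on
both sides.

So one side is eventually constant below $\theta$, with model $R$. The height
of $R$ is at least $\theta$, so the branch to $R$ does not drop, and $R$ is
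minimal with $\kappa_1^R<\theta$. The other side uses an extender $E$ with
$\kappa_1^R<\crit(E)$ and $\lh(E)<\theta$. Then $\crit(E)$ is inaccessible in $R$,
so $R|\crit(E)\vDash\psi$. The model from which $E$ is taken agrees with $R$
below $\lh(E)$, and this contradicts minimality.

Hence the comparison stops. One side does not drop, and its last model, a proper
class, is an initial segment of the other. So the two last models are equal,
and neither side drops.
\end{proof}

\subsection{The mantle and eventual generic $\HOD$}

\begin{tm}\label{tm:Mswsw}
Granting Fact \ref{fact:input}, we have:
\begin{enumerate}
\item $U_2=\hH^{U_2}_\lambda$ for all $\lambda$, and $U_2=\hH^M_\lambda$ for all
$\lambda\geq\kappa_1^{+M}$.
\item $U_2$ has no proper ground, and is the least ground and the mantle of $M$.
\item $U_2$ is the mantle of every set-generic extension of $U_2$, and hence of
every set-generic extension of $M$.
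\item $\vV_2$ is definable without parameters over every set-generic extension
of $U_2$.
\end{enumerate}
\end{tm}
\begin{proof}
Each collapse extension of $M$ is a set-generic extension of $U_2$. By Lemma
\ref{lem:K}, the hypotheses of Theorem \ref{tm:main} hold there, with
$X=\emptyset$, $W=U_2$, $W'$ the universe of $\vV_2^K$, and $K,\pi$ as above. So
parts 1--3 follow from Corollary \ref{cor:mantle}.

The mantle is definable without parameters, so for part 4 it suffices to define
$\vV_2$ over $U_2$. Work in $U_2$, where $V=\HOD$ by Corollary \ref{cor:mantle}.
Fix formulas which define $\vV_2$, $K$, a strategy for $K$, and $\pi$ from some
parameter. Call $p$ \emph{acceptable} iff from $p$ the same formulas define a
structure $\vV^p$ with universe $V$, a minimal premouse $K^p$, a strategy for
$K^p$, and an elementary embedding $\pi^p:\vV^p\to\vV_2^{K^p}$. This is a
first-order condition, and the original parameter satisfies it. We show that
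$\vV^p=\vV_2$ for every acceptable $p$.

By Lemma \ref{lem:common}, there are iteration maps $i:K\to R$ and
$i^p:K^p\to R$. So we have elementary embeddings with the same target,
\[ \sigma=i\circ\pi:\vV_2\to\vV_2^R,\qquad
   \sigma^p=i^p\circ\pi^p:\vV^p\to\vV_2^R. \]
By Lemma \ref{lem:fixed}, there are arbitrarily large regular $\mu<\gamma$ fixed
by both. Let $\vec S$ be the $(\mu,\gamma)$-splitting which is least in the
canonical wellorder of $\HOD$. Then $\sigma(\vec S)=\sigma^p(\vec S)$, since each
is the least $(\mu,\gamma)$-splitting of the target. By Lemma \ref{lem:split},
$\sigma\rest\gamma=\sigma^p\rest\gamma$.

So $\sigma$ and $\sigma^p$ agree on the ordinals, and since $V=\HOD$, they are
equal. The predicates of $\vV_2$ and $\vV^p$ are therefore both the pullback of
the predicate of $\vV_2^R$ under the same map. Hence $\vV^p=\vV_2$.
\end{proof}

\begin{rem}
Parts 1--3 use only that $U_2$ is a ground of $M$, the embedding $\pi$, and
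Lemma \ref{lem:K}. A direct construction of a ground which embeds into an inner
model of a generically iterable premouse would therefore compute the mantle of
$M$ without any hierarchy of strategy mice. We do not have such a construction
for $\Mswsw$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{fhr} G.~Fuchs, J.~D.~Hamkins and J.~Reitz. Set-theoretic geology.
\emph{Ann. Pure Appl. Logic} 166 (2015).
\bibitem{fs} G.~Fuchs and R.~Schindler. Inner model theoretic geology.
\emph{J. Symb. Log.} 81 (2016).
\bibitem{goldberg} G.~Goldberg. The uniqueness of elementary embeddings.
arXiv:2103.13961.
\bibitem{hkp} J.~D.~Hamkins, G.~Kirmayer and N.~L.~Perlmutter. Generalizations
of the Kunen inconsistency. \emph{Ann. Pure Appl. Logic} 163 (2012).
arXiv:1106.1951.
\bibitem{jech} T.~Jech. \emph{Set Theory}. Third edition, Springer, 2003.
\bibitem{ms} D.~A.~Martin and J.~R.~Steel. Iteration trees.
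\emph{J. Amer. Math. Soc.} 7 (1994).
\bibitem{vm1} G.~Sargsyan and R.~Schindler. Varsovian models I.
\emph{J. Symb. Log.} 83 (2018).
\bibitem{vm2} G.~Sargsyan, R.~Schindler and F.~Schlutzenberg. Varsovian models
II. arXiv:2110.12051.
\bibitem{sile} R.~Schindler and J.~R.~Steel. The self-iterability of $L[E]$.
\emph{J. Symb. Log.} 74 (2009).
\bibitem{stacks} F.~Schlutzenberg. Iterability for (transfinite) stacks.
arXiv:1811.03880.
\bibitem{defE} F.~Schlutzenberg. The definability of the extender sequence $\es$
from $\es\rest\aleph_1$ in $L[\es]$. arXiv:1906.00276.
\bibitem{vmom} F.~Schlutzenberg. Varsovian models $\omega$. arXiv:2212.14878.
\bibitem{star} F.~Schlutzenberg. $\star$-translation for Varsovian models.
arXiv:2602.08184.
\bibitem{outline} J.~R.~Steel. An outline of inner model theory. In
\emph{Handbook of Set Theory}, Springer, 2010.
\bibitem{usuba} T.~Usuba. Extendible cardinals and the mantle.
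\emph{Arch. Math. Logic} 58 (2019).
\end{thebibliography}

\end{document}
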